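\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}
\newcommand{\bE}{\mathbf E}\newcommand{\bF}{\mathbf F}\newcommand{\bH}{\mathbf H}
\newcommand{\bA}{\mathbf A}\newcommand{\bL}{\mathbf L}
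\newcommand{\bp}{\mathbf p}\newcommand{\ba}{\mathbf a}\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}
\newcommand{\sm}{\mathsf m}\newcommand{\sd}{\mathsf d}
\newcommand{\TD}{\mathcal T_D}\newcommand{\TN}{\mathcal T_N}
\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}\newcommand{\fv}{\mathfrak v}
\newcommand{\tk}{{\tilde\kappa}}
\newcommand{\uext}{u^{\mathrm{ext}}}

\begin{document}
\title[Sharp T-Coercivity and Uniform Stability of Hodge--Helmholtz Couplings]
{Sharp T-Coercivity and Frequency-Uniform Stability of Domain-Boundary Couplings for Hodge--Helmholtz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schulz and Hiptmair proved T-coercivity of a symmetric domain-boundary coupling for the Hodge--Helmholtz equation when the scatterer has no handles and its coefficients are scalar with positive real part. We give a necessary and sufficient condition for T-coercivity, with an index formula, for every topology and for bounded tensor coefficients of any sign. We show that the coupled problem can have a kernel at non-resonant frequencies when the medium is lossy. A change of gauge and a compact correction, which adds no unknowns, remove this kernel and all spurious resonances. For elliptic coefficients, standard finite and boundary elements are then quasi-optimal uniformly down to zero frequency, also with Ohmic conductors, provided only that Maxwell's equations have unique solutions. At low frequency the meshes need not be fine.
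\end{abstract}
\maketitle

\section{Introduction}

Consider a scatterer filling a bounded connected Lipschitz domain $\Omega\subset\R^3$, with boundary $\Gamma$, outer normal $\bn$ and complement $\Omega'=\R^3\setminus\overline\Omega$. It may have handles and cavities. Its material is described by tensors with
\[
\epsilon,\ \mu,\ \mu^{-1}\in L^\infty(\Omega;\mathbb C^{3\times3}).
\]
A tensor $\alpha$ is \emph{elliptic} if $\Re(\alpha\xi\cdot\bar\xi)\ge\alpha_{\min}|\xi|^2$ almost everywhere for all $\xi\in\mathbb C^3$, with $\alpha_{\min}>0$. Ellipticity is assumed only where stated.

We write Maxwell's equations in terms of a vector potential $\bU$ and a scaled scalar potential $P$. This leads to the mixed Hodge--Helmholtz operators
\begin{align*}
L(\bU,P)&=\bigl(\curl\mu^{-1}\curl\bU+\epsilon\nabla P-\omega^2\epsilon\bU,\ -\dv(\epsilon\bU)-\chi P\bigr),\\
L^\circ(\bU,P)&=\bigl(\curl\curl\bU+\nabla P-\kappa^2\bU,\ -\dv\bU-\vartheta^2P\bigr),
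\end{align*}
acting inside and outside the scatterer. Here $\omega$ is the frequency and $\kappa$ the exterior wave number. The function $\chi\in L^\infty(\Omega)$ and the number $\vartheta\in\R$ fix the gauge, and $\tk:=\vartheta\kappa$. The associated traces are
\[
\TD(\bU,P)=\bigl(\bn\times(\bU\times\bn),\,P\bigr)\big|_\Gamma,\qquad
\TN(\bU,P)=\bigl((\mu^{-1}\curl\bU)\times\bn,\,\epsilon\bU\cdot\bn\bigr)\big|_\Gamma .
\]
Superscripts $-$ and $+$ indicate traces from $\Omega$ and $\Omega'$. For solutions of $L^\circ w=0$ the traces are formed with $\epsilon=\mu=1$.

\medskip\noindent\textbf{Transmission Problem.} Given $\mathbf J\in\bL^2(\Omega)$ and boundary data $\vec\zeta,\vec g$, find $u$ and a radiating $\uext$ such that
\begin{equation}\label{eq:TP}
\begin{aligned}
Lu&=(\mathbf J,0)\ \text{ in }\Omega,& L^\circ\uext&=0\ \text{ in }\Omega',\\
\TD^-u-\TD^+\uext&=\vec\zeta\ \text{ on }\Gamma,\qquad& \TN^-u-\TN^+\uext&=\vec g\ \text{ on }\Gamma.
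\end{aligned}
\end{equation}
Solutions are of class $\bH(\curl)\times H^1$ on bounded parts of $\Omega$ and $\Omega'$. The radiation condition is made precise in Section~\ref{sec:pot}.

Schulz and Hiptmair \cite{SH} applied Costabel's symmetric coupling \cite{Co} to \eqref{eq:TP}, using the boundary integral operators of Claeys and Hiptmair \cite{CH}. Their main result \cite[Thm.~5.6]{SH} is that the coupled operator $\mathbb G$ is T-coercive if $\epsilon,\mu$ are elliptic scalars and the first Betti number of $\Omega$ is zero. The operator is not injective at the \emph{forbidden frequencies}, where $L^\circ$ has a Dirichlet eigenfunction in $\Omega$; this kernel is described in \cite{SH2}. Stabilization and Galerkin discretization are left open in \cite{SH}.

\begin{remark}
The setting of \cite{SH} is $\chi=1$, $\vartheta=(\mu_0\epsilon_0^2)^{-1/2}$ and $\kappa=\omega\sqrt{\mu_0\epsilon_0}$. We keep $\omega$ and $\kappa$ distinct in order to cover it as written. With relative material coefficients, the Maxwell transmission problem corresponds to $\kappa=\omega$. Statement numbers in \cite{SH} refer to the arXiv version.
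\end{remark}

\subsection{Our contributions.}
\begin{itemize}
\item[$\triangleright$] \emph{The exact range of T-coercivity} (Theorem~\ref{thm:main}). For every topology and frequency, $\mathbb G$ is Fredholm if and only if the scalar operators $\mathsf D_\epsilon=-\dv\epsilon\nabla$ and $\mathsf D_\mu=-\dv\mu\nabla$ on $\R^3$ are. Its index is $2\ind\mathsf D_\epsilon+\ind\mathsf D_\mu$, and it is T-coercive exactly when this number is zero.
\item[$\triangleright$] \emph{No forbidden frequencies} (Proposition~\ref{prop:equiv}). A compact correction makes the coupled problem equivalent to \eqref{eq:TP} for all $\kappa\ge0$.
\item[$\triangleright$] \emph{Uniqueness} (Propositions~\ref{prop:gauge} and~\ref{prop:ball}). The uniqueness statement \cite[Cor.~3.2]{SH} needs uniqueness for \eqref{eq:TP}, which is an explicit assumption in \cite{SH2}. It fails for homogeneous balls with arbitrarily small losses. We give gauges in which \eqref{eq:TP} has unique solutions exactly when Maxwell's equations do.
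\item[$\triangleright$] \emph{Uniform Galerkin stability} (Theorem~\ref{thm:galerkin}, Corollary~\ref{cor:all}). For elliptic coefficients, the corrected coupling is quasi-optimal with one constant on a whole frequency interval $(0,\omega_{\max}]$. This includes permittivities $\epsilon+i\sigma/\omega$, and the error in the electric field is controlled as well.
\end{itemize}

For the electric field formulation at a fixed positive frequency, Galerkin convergence of the symmetric coupling is due to Hiptmair \cite{H03}; see \cite{NLC} for recent work in that setting. Hiptmair and Meury \cite{HM} remove its resonances by a combined field technique. Our correction instead follows the modified Green's functions of Ursell \cite{Ur} and Jones \cite{Jo}. Boundary elements for the Hodge--Laplacian without coupling are analyzed in \cite{CH2}, and low-frequency stable potential integral equations for perfect conductors in \cite{VGFG}.

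That scalar operators govern the Fredholm property of Maxwell's equations is known in several settings \cite{ABMW,BCC,CDS}. We transfer this principle to $\mathbb G$ through volume integral operators like those of \cite{CDS}. Our low-frequency argument is modeled on the stability proof for mixed Hodge--Laplace problems \cite{AFW}. For conductors it uses an extension argument familiar from high-contrast problems, cf.\ \cite{CDP}.

\section{Preliminaries}

All forms are bilinear. We write $(\cdot,\cdot)$ for the $L^2(\Omega)$ pairing, $\|\cdot\|_D$ for the norm of $L^2(D)$, and $\langle\cdot,\cdot\rangle$ for duality pairings. The symbol $\hat=$ denotes equality modulo compact operators or forms.

\subsection{Trace spaces}
Let $\gamma$, $\gamma_n$ and $\gamma_t$ be the full, normal and tangential traces. We abbreviate
\[
\sm\bU:=\bn\times\bU|_\Gamma,\qquad \sd:=\dv_\Gamma .
\]
The following facts are standard \cite{BCS,BH}. The maps $\gamma_t$ and $\sm$ send $\bH(\curl)$, on either side of $\Gamma$, onto the mutually dual spaces $\bH^{-1/2}(\mathrm{curl}_\Gamma)$ and $\bH^{-1/2}(\dv_\Gamma)$. The norm of the latter is equivalent to $\|\bp\|_{\dv}:=\|\bp\|_{-1/2}+\|\sd\bp\|_{-1/2}$, where $\|\cdot\|_{-1/2}$ is the componentwise norm of $H^{-1/2}(\Gamma)$. Moreover,
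\begin{equation}\label{eq:ibp}
\begin{gathered}
\langle\sm\bU,\gamma_t\bV\rangle=(\curl\bU,\bV)-(\bU,\curl\bV),\\
\langle\bp,\gamma_t\nabla Q\rangle=-\langle\sd\bp,\gamma Q\rangle,\qquad \sd\sm\bU=-\gamma_n\curl\bU .
\end{gathered}
\end{equation}
The traces $\TD$ and $\TN$ take values in the dual pair
\[
\mathcal H_D=\bH^{-1/2}(\mathrm{curl}_\Gamma)\times H^{1/2}(\Gamma),\qquad
\mathcal H_N=\bH^{-1/2}(\dv_\Gamma)\times H^{-1/2}(\Gamma).
\]
For $u=(\bU,P)$ and $v=(\bV,Q)$ put
\[
\fb(u,v)=(\mu^{-1}\curl\bU,\curl\bV)+(\epsilon\nabla P,\bV)+(\epsilon\bU,\nabla Q)-\omega^2(\epsilon\bU,\bV)-(\chi P,Q).
\]
If $Lu\in L^2$, Green's formula reads
\begin{equation}\label{eq:green}
\fb(u,v)=(Lu,v)+\langle\TN^-u,\TD^-v\rangle .
\end{equation}
A superscript $\circ$ always refers to the free case $\epsilon=\mu=1$, $\chi=\vartheta^2$, $\omega=\kappa$.

We regard densities on $\Gamma$ as distributions in $\R^3$. Then $\dv\bp=\sd\bp$ and
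\begin{equation}\label{eq:dist}
\begin{gathered}
\nabla(1_\Omega P)=1_\Omega\nabla P-P\bn,\qquad \curl(1_\Omega\bU)=1_\Omega\curl\bU-\sm\bU,\\
\dv(1_\Omega\bU)=1_\Omega\dv\bU-\gamma_n\bU .
\end{gathered}
\end{equation}
The surface terms change sign for $\Omega'$. In particular, $\curl(P\bn)=-\sm\nabla P$.

Let $\Omega_0'$ be the unbounded component of $\Omega'$ and $\Omega'_1,\dots,\Omega'_\beta$ the cavities. Their boundaries $\Gamma_0,\dots,\Gamma_\beta$ are the components of $\Gamma$, with indicator functions $\mathbf 1_0,\dots,\mathbf 1_\beta$. We set
\[
H_*^{-1/2}=\{q\in H^{-1/2}(\Gamma):\langle q,\mathbf 1_j\rangle=0\text{ for }0\le j\le\beta\}.
\]
This space contains the range of $\sd$.

\subsection{Boundary potentials}\label{sec:pot}
With $r=|\mathbf x|$, define
\[
G_\kappa=\frac{e^{i\kappa r}}{4\pi r},\qquad
\tilde G_\kappa=\frac1{\kappa^2}\Bigl(G_\kappa-G_\tk-\frac{i(\kappa-\tk)}{4\pi}\Bigr),\qquad
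\mathbf G_\kappa=G_\kappa\id+\nabla^2\tilde G_\kappa .
\]
These kernels are entire in $\kappa$. Convolution with $G_\kappa$ gains two derivatives, that is, it maps $H^s_{\rm comp}$ to $H^{s+2}_{\rm loc}$. We have
\[
\Delta(G_\kappa-G_0)=-\kappa^2G_\kappa,\qquad \Delta\tilde G_\kappa=\vartheta^2G_\tk-G_\kappa .
\]
By elliptic regularity, $\mathbf G_\kappa$ gains two derivatives, while $G_\kappa-G_0$ and $\mathbf G_\kappa-\mathbf G_0$ gain four. The bounds are locally uniform in $\kappa\in\mathbb C$, so these operators are holomorphic in norm. Differentiation shows that
\begin{equation}\label{eq:fund}
\mathcal E_\kappa*(\bF,f):=\bigl(\mathbf G_\kappa*\bF+\nabla G_\tk*f,\ \ G_\tk*(\kappa^2f-\dv\bF)\bigr)
\end{equation}
is a right inverse of $L^\circ$ on compactly supported distributions. Both operators are formally symmetric, so it is also a left inverse.

An exterior solution is \emph{radiating} if its extension by zero has the form \eqref{eq:fund} with compactly supported $(\bF,f)$. Every compactly supported distribution has this form, so this is a condition at infinity only. For $\vec\xi=(\bm\xi,\zeta)\in\mathcal H_D$ and $\vec p=(\bp,q)\in\mathcal H_N$ let
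\[
\mathcal W(\vec\xi,\vec p)=\mathcal E_\kappa*\bigl(\curl(\bn\times\bm\xi)+\zeta\bn-\bp,\ -q\bigr).
\]
By \eqref{eq:dist}, an exterior solution is radiating if and only if it obeys the representation formula
\begin{equation}\label{eq:rep}
\mathcal W(\TD^+\uext,\TN^+\uext)=1_{\Omega'}\uext .
\end{equation}
This is the form in which the radiation condition enters \cite{SH}.

For $u=(\bU,P)$, the potential $w=(\bW,\Pi)=\mathcal W(\TD^-u,\vec p)$ is given off $\Gamma$ by
\begin{equation}\label{eq:pot}
\begin{aligned}
\bW&=\curl G_\kappa*\sm\bU-\mathbf G_\kappa*(\bp-P\bn)-\nabla G_\tk*q,\\
\Pi&=G_\tk*(\sd\bp-\kappa^2q)-\dv G_\tk*(P\bn),\\
\curl\bW&=G_\kappa*\sm(\kappa^2\bU-\nabla P)+\nabla G_\kappa*\sd\sm\bU-\curl G_\kappa*\bp .
\end{aligned}
\end{equation}
The mapping and jump properties of the classical layer potentials \cite{BH,CH,Mc} show that $w$ is locally of class $\bH(\curl)\times H^1$ up to $\Gamma$ on both sides, and that
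\begin{equation}\label{eq:jump}
\TD^+w-\TD^-w=\TD^-u,\qquad \TN^+w-\TN^-w=\vec p .
\end{equation}

\subsection{Integral operators}
Our trial and test space is $X=\bH(\curl,\Omega)\times H^1(\Omega)\times\mathcal H_N$, with a Hilbert norm $\|\cdot\|$. Its elements are always written as
\[
x=(u,\vec p)=(\bU,P,\bp,q),\qquad y=(v,\vec a)=(\bV,Q,\ba,c).
\]
With $w_x:=\mathcal W(\TD^-u,\vec p)$, all boundary integral operators are collected in the form
\[
\fe_\kappa(x,y)=-\langle\TN^+w_x,\TD^-v\rangle+\langle\vec a,\TD^-w_x\rangle .
\]
We express it through the static forms
\begin{align*}
\fv(f,g)&=\langle g,\gamma\, G_0*f\rangle,\qquad \ft(\mathbf f,\mathbf g)=\langle\mathbf g,\gamma\,\mathbf G_0*\mathbf f\rangle,\\
\fk(q,Q)&=(\nabla G_0*q,\nabla Q)-\langle q,\gamma Q\rangle,\\
\fc(\bp,\bV)&=(\curl G_0*\bp,\curl\bV)-(\nabla G_0*\sd\bp,\bV)-\langle\bp,\gamma_t\bV\rangle .
\end{align*}
All four are real on real arguments. The forms $\fv$ and $\ft$ are symmetric and bounded for $\|\cdot\|_{-1/2}$, and $\fv(f,\bar f)\gtrsim\|f\|^2_{-1/2}$ for scalar or vector $f$ \cite{Mc}. The definitions give
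\begin{equation}\label{eq:rel}
\fc(\bp,\nabla Q)=-\fk(\sd\bp,Q),\qquad \fk(q,1)=-\langle q,1\rangle,\qquad \ft(\bp,\cdot)=\fv(\bp,\cdot)\ \text{ if }\sd\bp=0 .
\end{equation}

\begin{lemma}\label{lem:form}
The form $\fe_\kappa$ is holomorphic in $\kappa$, and
\begin{align}
\fe_\kappa(x,y)&\mathrel{\hat=}\fe_0(x,y)-\kappa^2\fv(\sm\bU,\sm\bV)-\kappa^2\fv(q,c),\label{eq:ek}\\
\fe_0(x,y)&=\fv(\sd\sm\bU,\sd\sm\bV)+\fv(\sm\nabla P,\sm\bV)+\fv(\sm\bU,\sm\nabla Q)+\fc(\bp,\bV)+\fc(\ba,\bU)\notag\\
&\quad+\fk(q,Q)+\fk(c,P)+\fv(q,\sd\ba)+\fv(\sd\bp,c)-\ft(\bp-P\bn,\ba-Q\bn).\label{eq:e0}
\end{align}
\end{lemma}

\begin{proof}
Subtract from the three fields in \eqref{eq:pot} their values at $\kappa=0$. Up to terms bounded in $H^2_{\rm loc}(\R^3)$, the differences are $0$, $-\kappa^2G_0*q$ and $\kappa^2G_0*\sm\bU$. They are holomorphic with values in $H^1_{\rm loc}$. Rellich's theorem gives \eqref{eq:ek}.

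Let $\kappa=0$. The jump relations and integration by parts in $\Omega$ give
\[
\langle\gamma_n^+\nabla G_0*q,\gamma Q\rangle=\fk(q,Q),\qquad \langle\sm\bV,\gamma_t^+\curl G_0*\bp\rangle=\fc(\bp,\bV).
\]
The first identity in \eqref{eq:dist} gives $-\langle c,\gamma^-\dv G_0*(P\bn)\rangle=\fk(c,P)$. Next put $\bA=\curl G_0*\ba$ and $\mathbf M=\curl G_0*\sm\bU$, so that $\ba=\sm^+\bA-\sm^-\bA$ and $\sm\bU=\sm^+\mathbf M-\sm^-\mathbf M$. The pairing $\langle\sm\,\cdot,\gamma_t\,\cdot\rangle$ is antisymmetric. Therefore
\begin{align*}
\langle\sm\bU,\gamma_t^+\bA\rangle-\langle\ba,\gamma_t^-\mathbf M\rangle
&=\langle\sm^+\mathbf M,\gamma_t^+\bA\rangle-\langle\sm^-\mathbf M,\gamma_t^-\bA\rangle\\
&=\int_{\R^3}\mathbf M\cdot\nabla G_0*\sd\ba-\bA\cdot\nabla G_0*\sd\sm\bU=0,
\end{align*}
because $\bA$ and $\mathbf M$ are solenoidal fields in $\bL^2(\R^3)$. Hence $\langle\ba,\gamma_t^-\mathbf M\rangle=\fc(\ba,\bU)$. Using \eqref{eq:pot} and \eqref{eq:ibp}, we obtain
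\begin{align*}
-\langle\sm\bV,\gamma_t^+\curl\bW\rangle&=\fv(\sm\nabla P,\sm\bV)+\fv(\sd\sm\bU,\sd\sm\bV)+\fc(\bp,\bV),\\
-\langle\gamma_n^+\bW,\gamma Q\rangle&=\fv(\sm\bU,\sm\nabla Q)+\ft(\bp-P\bn,Q\bn)+\fk(q,Q),\\
\langle\ba,\gamma_t^-\bW\rangle&=\fc(\ba,\bU)-\ft(\bp-P\bn,\ba)+\fv(q,\sd\ba),\\
\langle c,\gamma^-\Pi\rangle&=\fv(\sd\bp,c)+\fk(c,P).
\end{align*}
The sum of these four lines is \eqref{eq:e0}.
\end{proof}

\section{Coupled problem}

The coupled operator $\mathbb G:X\to X'$ is defined by
\[
\langle\mathbb Gx,y\rangle=\fg(x,y):=\fb(u,v)+\fe_\kappa(x,y).
\]
In the notation of \cite{SH}, the field in \eqref{eq:pot} is $\bW=-\mathcal{SL}_\kappa(-\bp,q)-\mathcal{DL}_\kappa(\gamma_t\bU,-\gamma P)$. Thus $\mathbb G$ is the operator $\mathbb G_\kappa$ of \cite[Sec.~5]{SH} after changing the signs of $\bp$, $\ba$ and $Q$.

To remove the forbidden frequencies, fix $0\le\varrho\in C_0^\infty(\Omega)$ with $\varrho\not\equiv0$. For each cavity fix a real $\varphi_j\in C_0^\infty(\Omega\cup\overline{\Omega_j'})$ equal to one near $\overline{\Omega'_j}$, and let $\Phi_j=(\nabla\varphi_j,0)$. For $\kappa\ge0$ and a solution $w$ of $L^\circ w=0$ in $\Omega$, define
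\[
\mathsf Mw=\kappa\varrho w+\sum_{j=1}^\beta(w,\Phi_j)\Phi_j,\qquad
\mathsf Sw=i\,(\Re\mathcal E_\kappa)*\mathsf Mw .
\]
Such a solution is analytic, because $(\Delta+\tk^2)\Pi=0$ and $(\Delta+\kappa^2)\bW=(1-\vartheta^2)\nabla\Pi$. Hence $\mathsf Mw\in C_0^\infty(\Omega)^4$, and $\mathsf S$ is smoothing. The form
\[
\fg^\sharp(x,y):=\fg(x,y)+\langle\vec a,\TD^-\mathsf Sw_x\rangle
\]
therefore defines a compact perturbation $\mathbb G^\sharp$ of $\mathbb G$. The perturbation is locally Lipschitz in $\kappa$.

\medskip\noindent\textbf{Stabilized Coupled Problem.} Find $x\in X$ such that, with $w=\mathcal W(\TD^-u-\vec\zeta,\vec p)$,
\begin{equation}\label{eq:CP}
\begin{aligned}
\fb(u,v)-\langle\TN^+w,\TD^-v\rangle&=(\mathbf J,\bV)+\langle\vec g,\TD^-v\rangle,\\
\langle\vec a,\TD^-(w+\mathsf Sw)\rangle&=0
\end{aligned}
\end{equation}
for all $y\in X$. The operator of this problem is $\mathbb G^\sharp$.

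\begin{proposition}\label{prop:equiv}
For every $\kappa\ge0$, the map $x\mapsto(u,w|_{\Omega'})$ is a bijection from the solutions of \eqref{eq:CP} onto those of \eqref{eq:TP}.
\end{proposition}

\begin{proof}
Given a solution of \eqref{eq:TP}, put $\vec p=\TN^+\uext$. Then $w=1_{\Omega'}\uext$ by \eqref{eq:rep}, and \eqref{eq:CP} follows from \eqref{eq:green}.

Conversely, let $x$ solve \eqref{eq:CP}. We claim that $w=0$ in $\Omega$. The field $\tilde w=w+\mathsf Sw$ satisfies $\TD^-\tilde w=0$. Since $L^\circ$ has real coefficients, it also satisfies $L^\circ\tilde w=i\mathsf Mw$ in $\Omega$. By \eqref{eq:green},
\[
\fb^\circ(\tilde w,\overline{\tilde w})=i(\mathsf Mw,\bar w)+\bigl(\mathsf Mw,(\Re\mathcal E_\kappa)*\overline{\mathsf Mw}\bigr).
\]
The left side and the last term are real, by symmetry. Therefore
\[
0=(\mathsf Mw,\bar w)=\kappa\int_\Omega\varrho|w|^2+\sum_{j=1}^\beta|(w,\Phi_j)|^2 .
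\]
If $\kappa>0$, the claim follows by analyticity.

If $\kappa=0$, we get $\mathsf Sw=0$ and $\TD^-w=0$. The harmonic function $\Pi$ then vanishes in $\Omega$. It follows that $\dv\bW=0$ and $\|\curl\bW\|_\Omega^2=\fb^\circ(w,\bar w)=0$. Thus $1_\Omega\bW=\nabla\phi$ in $\R^3$, where $\phi$ has a constant value $\phi_j$ on $\Omega_j'$ and $\phi_0=0$. Now $\phi-\sum_j\phi_j\varphi_j\in H_0^1(\Omega)$, while $\bW$ is orthogonal to $\nabla H^1_0(\Omega)$ and to each $\nabla\varphi_j$. So $\bW=0$, and the claim holds again.

By \eqref{eq:jump}, we now have $\TD^+w=\TD^-u-\vec\zeta$ and $\TN^+w=\vec p$. The first line of \eqref{eq:CP} gives $Lu=(\mathbf J,0)$ and, by \eqref{eq:green}, the Neumann transmission condition. The two constructions are inverse to each other.
\end{proof}

It remains to decide when \eqref{eq:TP} has at most one solution. Let $\kappa=\omega>0$, and extend $\epsilon,\mu$ by $1$ and $\chi$ by $\vartheta^2$. Call a distribution \emph{$\nu$-outgoing} if it is the convolution of $G_\nu$ with a compactly supported distribution. A \emph{Maxwell mode} is an $\omega$-outgoing $\bE\in\bH_{\rm loc}(\curl,\R^3)$, and a \emph{gauge mode} is a $\tk$-outgoing $P\in H^1_{\rm loc}(\R^3)$, satisfying respectively
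\[
\curl\mu^{-1}\curl\bE=\omega^2\epsilon\bE,\qquad \dv(\epsilon\nabla P)+\omega^2\chi P=0 .
\]

\begin{proposition}\label{prop:gauge}
Let $\kappa=\omega>0$. The map $(\bU,P)\mapsto(\omega^2\bU-\nabla P,P)$ is a bijection from the solutions of the homogeneous problem \eqref{eq:TP} onto the pairs consisting of a Maxwell mode and a gauge mode. There is no nonzero gauge mode in any of the following cases, where the inequalities hold almost everywhere in $\Omega$ for all $\xi\ne0$:
\begin{enumerate}
\item[(a)] $\vartheta=\chi=0$ and $\epsilon$ is elliptic;
\item[(b)] $\vartheta\le0$, $\Im\chi<0$ and $\Im(\epsilon\xi\cdot\bar\xi)\ge0$;
\item[(c)] $\vartheta\le0$, $\chi=1$ and $\Im(\epsilon\xi\cdot\bar\xi)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The homogeneous problem says that $L(\bU,P)=0$ in $\R^3$. With $\bE=\omega^2\bU-\nabla P$, its first equation is the Maxwell equation for $\bE$. This implies $\dv(\epsilon\bE)=0$, and its second equation becomes the scalar equation for $P$. The compactly supported distribution $(\bF,f)=L^\circ(\bU,P)$ satisfies
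\[
-(\Delta+\omega^2)\bE=\omega^2\bF+\nabla\dv\bF,\qquad -(\Delta+\tk^2)P=\omega^2f-\dv\bF .
\]
By \eqref{eq:fund}, the identity $(\bU,P)=\mathcal E_\omega*(\bF,f)$ holds exactly when $\bE$ and $P$ are the convolutions of these right-hand sides with $G_\omega$ and $G_\tk$. So the radiation conditions correspond as well.

A gauge mode satisfies, on large balls,
\[
\int_{B_R}\epsilon\nabla P\cdot\nabla\bar P-\omega^2\chi|P|^2=\int_{\partial B_R}\bar P\,\partial_rP=i\tk\int_{\partial B_R}|P|^2+o(1).
\]
In case (a), real parts give $\nabla P=0$, so $P=0$ by decay. In cases (b) and (c) we have $\tk\le0$. Imaginary parts give $P=0$ or $\nabla P=0$ in $\Omega$, respectively, and in case (c) the equation then gives $P=0$ there too. Hence $(\Delta+\tk^2)P=0$ in all of $\R^3$, and $P=0$ by analyticity.
\end{proof}

The Maxwell problem solved by $\omega^2\bU-\nabla P$ does not involve $\vartheta$ or $\chi$, so the gauge may be chosen freely. Case (c) keeps the differential equations of \cite{SH} and only reverses the sign of $\tk$. Uniqueness for scalar transmission problems with complex parameters is known to depend on such sign conditions \cite{KR}, and with $\tk>0$ it does fail here.

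\begin{proposition}\label{prop:ball}
Let $\Omega$ be the unit ball, $\mu=\chi=\vartheta=1$ and $\kappa=\omega$. Fix $\epsilon_*>0$ with $\epsilon_*\ne1$. For every sufficiently large $\omega$ there is a constant $\epsilon$ with $\Im\epsilon>0$ for which \eqref{eq:TP} has a nonzero homogeneous solution and $\ker\mathbb G\ne\{0\}$. Moreover, $\epsilon\to\epsilon_*$ as $\omega\to\infty$.
\end{proposition}

\begin{proof}
For non-real $k$ put $\epsilon=\omega^2/k^2$. The function equal to $\sin(kr)/(r\sin k)$ for $r<1$ and to $e^{i\omega(r-1)}/r$ for $r>1$ is a gauge mode if $\epsilon(k\cot k-1)=i\omega-1$, that is, if
\begin{equation}\label{eq:disp}
\cot k=\frac1k+\frac{(i\omega-1)k}{\omega^2}.
\end{equation}
Let $t=\epsilon_*^{-1/2}$ and choose $z_*$ with $e^{2iz_*}=(t+1)/(t-1)$. Then $\cot z_*=it$ and $\Im z_*<0$. Substitute $k=\pi\lfloor t\omega/\pi\rfloor+z$. The left side of \eqref{eq:disp} becomes $\cot z$, and the right side tends to $it$ uniformly near $z_*$. By Hurwitz's theorem, \eqref{eq:disp} has a root $z\to z_*$. For this root, $\Im k<0<\Re k$ and $k/\omega\to t$. Hence $\Im\epsilon>0$ and $\epsilon\to\epsilon_*$.

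Proposition~\ref{prop:gauge} gives a homogeneous solution $(u,\uext)$ with $u\ne0$. By \eqref{eq:rep} and \eqref{eq:green}, the pair $(u,\TN^+\uext)$ lies in $\ker\mathbb G$.
\end{proof}

These media satisfy all hypotheses of \cite{SH}, with $\epsilon_0=\mu_0=1$. The forbidden frequencies form a discrete set independent of $\epsilon$, so $\omega$ can be chosen outside it.

\section{Space decompositions}

We need two bounded linear maps, and neither requires a topological hypothesis. Extend $\bU\in\bH(\curl,\Omega)$, linearly and boundedly, to $\tilde\bU\in\bH(\curl,\R^3)$ with support in a fixed ball. Then $\mathsf Z\bU:=(\curl G_0*\curl\tilde\bU)|_\Omega$ gives the usual regular decomposition
\[
\mathsf Z:\bH(\curl,\Omega)\to\bH^1(\Omega),\qquad \bU-\mathsf Z\bU\in\nabla H^1(\Omega).
\]
For $q\in H_*^{-1/2}$, solve Neumann problems in the components of $B_R\setminus\Gamma$, with zero flux on $\partial B_R$. This gives a compactly supported solenoidal $\mathbf B\in\bL^2(\R^3)$ with $\gamma_n\mathbf B=-q$. Then $\mathsf Rq:=(\curl G_0*\mathbf B)|_\Omega$ satisfies
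\[
\mathsf R:H_*^{-1/2}\to\bH^1(\Omega),\qquad \sd\sm\mathsf Rq=q .
\]
The seminorm $|q|_*:=\|\gamma\mathsf Rq\|_{H^{1/4}(\Gamma)}$ is bounded by $C\|q\|_{-1/2}$. It tends to zero along weakly null sequences.

The conducting region $\Omega_c\subset\Omega$ is a finite union of Lipschitz domains with disjoint closures. It may be empty. Distances to spaces of gradients are measured in $\bL^2(\Omega)$.

\begin{definition}
A subspace $X_h=\mathcal N_h\times\mathcal S_h\times\mathcal R_h\times\mathcal Q_h$ of $X$ is \emph{$C_*$-admissible} if it is closed, is invariant under conjugation, and has the following properties.
\begin{enumerate}
\item[(A1)] $1\in\mathcal S_h$, $\nabla\mathcal S_h\subset\mathcal N_h$, $\sd\mathcal R_h\subset\mathcal Q_h$ and $\mathbf 1_0,\dots,\mathbf 1_\beta\in\mathcal Q_h$.
\item[(A2)] Each $q\in\mathcal Q_h\cap H_*^{-1/2}$ equals $\sd\bz$ for some $\bz\in\mathcal R_h$ with $\|\bz\|_{-1/2}\le C_*|q|_*$.
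\item[(A3)] $\dist(\bU,\nabla\mathcal S_h)\le C_*\dist(\bU,\nabla H^1)$ for $\bU\in\mathcal N_h$.
\item[(A4)] For $\bU\in\mathcal N_h$,
\[
\dist(\bU,\nabla H^1)\le C_*\Bigl(\|\curl\bU\|_\Omega+\sup\bigl\{|\langle\ba,\gamma_t\bU\rangle|:\ba\in\mathcal R_h,\ \sd\ba=0,\ \|\ba\|_{\dv}\le1\bigr\}\Bigr).
\]
\item[(A5)] For $\phi\in\mathcal S_h$ there is $\phi_c\in\mathcal S_h$ with $\nabla\phi_c=\nabla\phi$ in $\Omega_c$ and $\|\phi_c\|_{H^1(\Omega)}\le C_*\|\nabla\phi\|_{\Omega_c}$.
\end{enumerate}
\end{definition}

On a polyhedron, the \emph{standard spaces} are built as follows. On a tetrahedral mesh resolving $\Omega_c$, take Lagrange elements $\mathcal S_h$ of degree $k\ge1$ and the matching first-kind N\'ed\'elec elements $\mathcal N_h$. On a triangulation of $\Gamma$, take discontinuous elements $\mathcal Q_h$ of degree $l\ge0$ and the matching Raviart--Thomas elements $\mathcal R_h$. The two meshes need not be related or quasi-uniform. We write $h$ for their largest element diameter.

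\begin{lemma}\label{lem:adm}
The space $X$ is admissible. So are the standard spaces, with $C_*$ depending only on $\Omega$, $\Omega_c$, the degrees and the shape regularity.
\end{lemma}

\begin{proof}
For $X$, properties (A1) and (A3) are trivial, and (A2) holds with $\bz=\sm\mathsf Rq$. For (A5), subtract the mean on each component of $\Omega_c$ and extend.

We turn to (A4). The regular decomposition shows that $\bH(\curl,\Omega)/\nabla H^1$ embeds compactly in $\bL^2/\nabla H^1$. So $\curl$ has closed range and a finite-dimensional kernel on this quotient. Suppose that $\curl\bU_0=0$ and that $\gamma_t\bU_0$ annihilates $\ker\sd$. Since $\sd$ has closed range, $\gamma_t\bU_0=\nabla_\Gamma\zeta$ with $\zeta\in H^{1/2}(\Gamma)$. Then $\bU_0$ extends to a curl-free field in $\R^3$, and so it is a gradient. Consequently there are finitely many $\ba_j\in\ker\sd$ with
\begin{equation}\label{eq:periods}
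\dist(\bU_0,\nabla H^1)\le\sum_j|\langle\ba_j,\gamma_t\bU_0\rangle|\qquad\text{whenever }\curl\bU_0=0 .
\end{equation}
Every $\bU$ differs from a curl-free field by at most $C\|\curl\bU\|_\Omega$ in $\bH(\curl,\Omega)$, and (A4) follows. By \eqref{eq:ibp}, adding elements of $\sm\nabla H^1$ to the $\ba_j$ does not affect \eqref{eq:periods}. We may thus take $\ba_j\in\sm\bH^1(\Omega)$.

For the standard spaces, (A1) is clear. There are uniformly $L^2$-bounded projections of $\bL^2(\Omega)$ onto $\mathcal N_h$ that map $\nabla H^1$ into $\nabla\mathcal S_h$ \cite{CW,EG}, which gives (A3). For (A5), apply the $H^1$-stable Scott--Zhang operator \cite{SZ} to the extension above. For nodes in $\overline{\Omega_c}$, choose the averaging simplices in $\overline{\Omega_c}$.

Let $I_h$ be the Raviart--Thomas interpolation. On a reference triangle it is bounded on $\bH^{1/4}\cap\bH(\dv)$. If a field there has polynomial divergence of degree at most $l$, equivalence of norms bounds this divergence in $L^2$ by its $H^{-1}$ norm, hence by the $L^2$ norm of the field. Scaling, as in \cite{BH}, gives
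\[
\sd I_h\sm\bA=\sd\sm\bA,\qquad \|I_h\sm\bA\|_\Gamma\le C\|\gamma\bA\|_{H^{1/4}(\Gamma)}
\]
for all $\bA\in\bH^1(\Omega)$ with $\sd\sm\bA\in\mathcal Q_h$. Thus (A2) holds with $\bz=I_h\sm\mathsf Rq$, and the fields $I_h\ba_j$ are solenoidal and uniformly bounded.

Finally, $\ba_j-I_h\ba_j$ is solenoidal with zero flux through every edge. On each triangle it has a continuous stream function vanishing at the vertices. By normal continuity these functions agree along the edges, so they form an element of $H^1(\Gamma)$. Hence $\ba_j-I_h\ba_j\in\sm\nabla H^1$. So \eqref{eq:periods} holds with $I_h\ba_j$ in place of $\ba_j$, and (A4) follows as before.
\end{proof}

\section{Well-posedness of the coupled variational problem}

\subsection{Main results}
The uniform estimates concern the following setting.
\begin{itemize}
\item[(E)] The tensors $\epsilon,\mu$ are elliptic, $\chi$ and $\vartheta$ are fixed, and $\kappa=\lambda\omega$ with fixed $\lambda>0$. At frequency $\omega$ the permittivity is $\epsilon_\omega=\epsilon+i\sigma/\omega$. The tensor $\sigma$ is bounded, real and symmetric, elliptic in $\Omega_c$, and zero elsewhere.
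\end{itemize}
If $\Omega_c=\emptyset$, then $\epsilon_\omega=\epsilon$ and we allow $\omega\ge0$. Otherwise $\omega>0$ is understood. The forms $\fg$ and $\fg^\sharp$ are bounded, uniformly for bounded $\omega$, in the norm
\[
\|x\|_\omega:=\|x\|+\omega^{-1}\|\nabla P\|_{\Omega_c}.
\]
Without conductors this is just $\|x\|$.

The main results rest on two propositions, proved in Sections~\ref{sec:low} and~\ref{sec:comp}. The first gives stability at low frequency, with no compact remainder and no approximation hypothesis.

\begin{proposition}\label{prop:low}
Assume \textup{(E)}. For every $C_*$ there are $\omega_*>0$ and $C$ such that
\begin{equation}\label{eq:infsup}
\|x\|_\omega\le C\sup_{0\ne y\in X_h}\frac{|\fg^\sharp(x,y)|}{\|y\|_\omega}\qquad\text{for all }x\in X_h,
\end{equation}
whenever $\omega\le\omega_*$ and $X_h$ is $C_*$-admissible. If $\Omega$ has no cavities, the same holds for $\fg$.
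\end{proposition}

The second is a G{\aa}rding inequality in sequential form, uniform over admissible spaces.

\begin{proposition}\label{prop:comp}
Let $\epsilon,\mu$ be elliptic and $\omega,\kappa\in\mathbb C$. Let $X_n$ be $C_*$-admissible spaces, and let $x_n\in X_n$ converge weakly to zero. If $\|\fg(x_n,\cdot)\|_{X_n'}\to0$, then $\|x_n\|\to0$.
\end{proposition}

Let $\dot H^1$ be the completion of $C_0^\infty(\R^3)$ in the norm $\|\nabla\phi\|_{\R^3}$. For a bounded tensor $\alpha$, extended by $1$ outside $\Omega$, define
\[
\mathsf D_\alpha:\dot H^1\to(\dot H^1)',\qquad \langle\mathsf D_\alpha\phi,\psi\rangle=\int_{\R^3}\alpha\nabla\phi\cdot\nabla\psi .
\]

\begin{theorem}\label{thm:main}
Let $\epsilon,\mu,\mu^{-1},\chi$ be bounded, $\vartheta\in\R$ and $\omega,\kappa\in\mathbb C$. Then $\mathbb G$ is Fredholm if and only if $\mathsf D_\epsilon$ and $\mathsf D_\mu$ are Fredholm, and in that case
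\[
\ind\mathbb G=2\ind\mathsf D_\epsilon+\ind\mathsf D_\mu .
\]
There exist an isomorphism $\mathbb X$ of $X$, a compact $\mathbb K:X\to X'$ and $C>0$ with
\begin{equation}\label{eq:T}
\Re\langle(\mathbb G+\mathbb K)x,\mathbb X\bar x\rangle\ge C\|x\|^2\qquad\text{for all }x\in X
\end{equation}
if and only if both scalar operators are Fredholm and this index is zero. In particular, \eqref{eq:T} holds for all elliptic $\epsilon$ and $\mu$.
\end{theorem}

\begin{proof}
\emph{The free operator.} By Proposition~\ref{prop:comp} with $X_n=X$, the operator $\mathbb G^\circ$ has a finite-dimensional kernel and closed range for every $\kappa\in\mathbb C$. It depends continuously on $\kappa$, so its semi-Fredholm index is constant. At $\kappa=0$ it is symmetric by \eqref{eq:e0}. Hence $\mathbb G^\circ$ is always Fredholm of index zero.

\emph{Factorization.} Put $\mathsf Cx=(\curl\bU,\bU,\nabla P)\in\bL^2(\Omega)^3$ and
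\[
\Theta(\bF_1,\bF_2,\bF_3)=\bigl((\mu^{-1}-1)\bF_1,\ (\kappa^2-\omega^2\epsilon)\bF_2+(\epsilon-1)\bF_3,\ (\epsilon-1)\bF_2\bigr).
\]
The term containing $\chi$ is compact, so $\mathbb G\mathrel{\hat=}\mathbb G^\circ+\mathsf C'\Theta\mathsf C$.

Given $F=(\bF_1,\bF_2,\bF_3)$, extended by zero, let $w=\mathcal E_\kappa*(\curl\bF_1+\bF_2,-\dv\bF_3)$. Its components
\[
\bW=\curl G_\kappa*\bF_1+\mathbf G_\kappa*\bF_2-\nabla\dv G_\tk*\bF_3,\qquad \Pi=-\dv G_\tk*(\bF_2+\kappa^2\bF_3)
\]
lie in $\bH_{\rm loc}(\curl,\R^3)$ and $H^1_{\rm loc}(\R^3)$. Define the bounded map $\mathsf YF=(w|_\Omega,\TN^+w)\in X$. Since $\TD^-w=\TD^+w$, formula \eqref{eq:rep} gives $w_{\mathsf YF}=1_{\Omega'}w$. Test the equation for $w$ with a compactly supported extension of $v$, and integrate by parts in $\Omega'$. This yields
\[
\fg^\circ(\mathsf YF,y)=\fb^\circ(w,v)-\langle\TN^+w,\TD^-v\rangle=(F,\mathsf Cy).
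\]
Thus $\mathbb G^\circ\mathsf Y=\mathsf C'$ and $\mathbb G\mathrel{\hat=}\mathbb G^\circ(\id+\mathsf Y\Theta\mathsf C)$. For bounded operators $A$ and $B$, the operators $\id+AB$ and $\id+BA$ are Fredholm simultaneously, with equal index. It therefore suffices to study $\id+\Theta\mathsf C\mathsf Y$.

\emph{Reduction to scalar operators.} Let $\mathsf P\bF=-(\nabla\dv G_0*\bF)|_\Omega$ and $\mathsf B_\alpha=\id+(\alpha-1)\mathsf P$. The formulas for $\bW$ and $\Pi$ give
\[
\mathsf C\mathsf YF\mathrel{\hat=}\bigl(\bF_1-\mathsf P\bF_1,\ \mathsf P\bF_3,\ \mathsf P(\bF_2+\kappa^2\bF_3)\bigr),
\]
and hence
\[
\id+\Theta\mathsf C\mathsf Y\mathrel{\hat=}
\begin{pmatrix}\mu^{-1}\mathsf B_\mu&0&0\\0&\mathsf B_\epsilon&(\kappa^2-\omega^2)\epsilon\mathsf P\\0&0&\mathsf B_\epsilon\end{pmatrix}.
\]
If this matrix is Fredholm, so is $\mathsf B_\mu$. Its second column then shows that $\mathsf B_\epsilon$ has a finite-dimensional kernel, and its third row shows that the range of $\mathsf B_\epsilon$ has finite codimension. Conversely, if $\mathsf B_\epsilon$ and $\mathsf B_\mu$ are Fredholm, the matrix is Fredholm of index $2\ind\mathsf B_\epsilon+\ind\mathsf B_\mu$.

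Now $\mathsf P=\mathsf J\mathsf J^*$ for the map $\mathsf J:\dot H^1\to\bL^2(\Omega)$, $\phi\mapsto\nabla\phi|_\Omega$. Under the Riesz identification, $\mathsf D_\alpha=\id+\mathsf J^*(\alpha-1)\mathsf J$. So $\mathsf B_\alpha$ and $\mathsf D_\alpha$ are Fredholm simultaneously, with equal index. This proves the first assertion.

\emph{T-coercivity.} Inequality \eqref{eq:T} makes $\mathbb G+\mathbb K$ invertible, so $\mathbb G$ is Fredholm of index zero. Conversely, index zero gives a finite-rank $\mathbb K$ with $\mathbb G+\mathbb K$ invertible. Then $\langle(\mathbb G+\mathbb K)x,\mathbb X\bar y\rangle=(x,y)_X$, with the Hermitian inner product on the right, defines a suitable $\mathbb X$. For elliptic $\alpha$, the operator $\mathsf D_\alpha$ is invertible by the Lax--Milgram lemma.
\end{proof}

\begin{remark}
For scalar or symmetric $\alpha$, the operator $\mathsf D_\alpha$ equals its transpose, so the index condition is automatic. For example, if $\Gamma$ is smooth and $\alpha$ is a scalar constant, then $\mathsf D_\alpha$ is Fredholm exactly when $\alpha\notin\{0,-1\}$, cf.\ \cite{CDS}. Whenever \eqref{eq:T} holds and $\kappa\ge0$, Proposition~\ref{prop:equiv} shows that $\mathbb G^\sharp$ is invertible if and only if \eqref{eq:TP} has at most one solution.
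\end{remark}

Next consider a family of $C_*$-admissible spaces $X_h$ such that $\inf_{y\in X_h}\|x-y\|\to0$ as $h\to0$, for each $x\in X$. Each space is either finite-dimensional or equal to $X$, which has $h=0$. By Lemma~\ref{lem:adm}, the standard spaces on shape-regular meshes form such a family.

\begin{theorem}\label{thm:galerkin}
Assume \textup{(E)}. Let $I\subset[0,\infty)$ be compact, and suppose that \eqref{eq:TP} has at most one solution for each $\omega\in I\setminus\{0\}$. There are $\omega_*,h_*,C>0$ such that \eqref{eq:infsup} holds whenever $\omega\in I$ and
\[
h\le h_*\qquad\text{or}\qquad\omega\le\omega_* .
\]
For these parameters, \eqref{eq:CP} has a unique solution $x$ and a unique Galerkin solution $x_h\in X_h$, and
\begin{equation}\label{eq:cea}
\|x-x_h\|_\omega\le C\inf_{y\in X_h}\|x-y\|_\omega .
\end{equation}
For $\omega>0$, the electric field $\bE=i\omega\bU-i\omega^{-1}\nabla P$ and its discrete counterpart satisfy
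\begin{equation}\label{eq:E}
\|\bE-\bE_h\|_\Omega\le C\Bigl(\inf_{y\in X_h}\|x-y\|_\omega+\inf_{\psi\in\mathcal S_h}\bigl\|\epsilon_\omega\nabla(\tfrac P\omega-\psi)\bigr\|_\Omega+\inf_{c\in\sd\mathcal R_h}\bigl\|\tfrac{\sd\bp}\omega-c\bigr\|_{-1/2}\Bigr).
\end{equation}
The same statements hold for the uncorrected form $\fg$ if $\Omega$ has no cavities and $\mathbb G$ is injective for $\omega\in I\setminus\{0\}$.
\end{theorem}

Up to a factor of modulus one, $P/\omega$ is the physical scalar potential. Thus \eqref{eq:E} shows that no accuracy is lost in forming $\bE_h$ at low frequency.

\begin{proof}
Take $\omega_*$ from Proposition~\ref{prop:low}. On $I\cap[\omega_*,\infty)$ the norms $\|\cdot\|_\omega$ are uniformly equivalent to $\|\cdot\|$, and $\fg^\sharp$ is norm-continuous in $\omega$. If no suitable $h_*$ and $C$ existed, compactness of $I$ would give a fixed $\omega$ in this set and sequences with
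\[
h_n\to0,\qquad x_n\in X_{h_n},\qquad\|x_n\|=1,\qquad\|\fg^\sharp(x_n,\cdot)\|_{X_{h_n}'}\to0 .
\]
A subsequence converges weakly. By the approximation property its limit lies in $\ker\mathbb G^\sharp$, which is trivial by Proposition~\ref{prop:equiv}. Since $\fg^\sharp\mathrel{\hat=}\fg$ and $\epsilon_\omega$ is elliptic, Proposition~\ref{prop:comp} gives $x_n\to0$, a contradiction.

This proves \eqref{eq:infsup}, also for $X$ itself. Existence follows from Theorem~\ref{thm:main} for $X$ and from finite dimension otherwise. Galerkin orthogonality gives \eqref{eq:cea}. The same argument applies to $\fg$ under the stated hypotheses. Estimate \eqref{eq:E} is proved at the end of Section~\ref{sec:low}.
\end{proof}

\begin{corollary}\label{cor:all}
Assume \textup{(E)} with $\kappa=\omega$, and choose a gauge as in Proposition~\ref{prop:gauge}\textup{(a)} or \textup{(b)}. Then the hypothesis of Theorem~\ref{thm:galerkin} holds if and only if there is no nonzero Maxwell mode for $\omega\in I\setminus\{0\}$. It holds for every $I=[0,\omega_{\max}]$ if $\epsilon$ and $\mu$ are real, symmetric, and Lipschitz on each member of a finite partition of $\Omega$ into Lipschitz domains.
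\end{corollary}

\begin{proof}
The first claim is Proposition~\ref{prop:gauge}. For the second, a Maxwell mode satisfies the Silver--M\"uller condition. Testing with $\bar\bE$ on large balls and taking imaginary parts gives $\sigma\bE=0$. So $\bE$ is also a mode for $\sigma=0$. For real symmetric elliptic coefficients that are piecewise Lipschitz in this sense, radiating solutions of the homogeneous Maxwell equations vanish \cite[Thm.~1]{BCT}.
\end{proof}

The hypothesis on Maxwell modes cannot be dropped for general elliptic tensors: Demchenko \cite{De} constructed a compactly supported mode in a H\"older continuous medium.

\subsection{Stability at low frequency}\label{sec:low}
Let $\fg_0$ and $\fg_0^\sharp$ be the forms obtained by setting $\kappa=0$ and dropping the term $-\omega^2(\epsilon_\omega\bU,\bV)$. The permittivity $\epsilon_\omega$ is kept in the other terms. Since $\omega^2\epsilon_\omega=O(\omega)$, we have, for bounded $\omega$,
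\begin{equation}\label{eq:pert}
|(\fg-\fg_0)(x,y)|+|(\fg^\sharp-\fg_0^\sharp)(x,y)|\le C\omega\|x\|\,\|y\| .
\end{equation}
The static form contains two copies of Costabel's coupling for the scalar equation,
\[
\fs\bigl((\phi,q),(\psi,c)\bigr)=(\epsilon_\omega\nabla\phi,\nabla\psi)+\fv(\sm\nabla\phi,\sm\nabla\psi)+\fk(q,\psi)+\fk(c,\phi)-\fv(q,c).
\]
To see this, put $\ell_j(x)=(w_x,\Phi_j)$, computed at $\kappa=0$. The second component of $\mathcal E_0*\Phi_j$ is $\varphi_j$. Hence \eqref{eq:e0} and \eqref{eq:rel} give the exact identities
\begin{align}
\fg_0^\sharp\bigl(x,(\nabla\psi,0,0,c)\bigr)&=\fs\bigl((P,-\sd\bp),(\psi,c)\bigr)+i\sum_{j=1}^\beta\ell_j(x)\langle c,\mathbf 1_j\rangle,\label{eq:row}\\
\fg_0\bigl((\nabla\phi,0,0,q),y\bigr)&=\fs\bigl((\phi,q),(Q,-\sd\ba)\bigr).\label{eq:col}
\end{align}
Uniformly in $\omega$,
\begin{equation}\label{eq:coer}
\Re\fs\bigl((\phi,q),(\bar\phi,-\bar q)\bigr)\gtrsim\|\nabla\phi\|_\Omega^2+\|q\|_{-1/2}^2,
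\end{equation}
because the contributions of $\fk$ and $\sigma$ are purely imaginary.

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Suppose the assertion fails. Then there are sequences of frequencies $\omega\to0$, of $C_*$-admissible spaces $X_h$, and of elements $x\in X_h$ with $\|x\|_\omega=1$, along which the supremum in \eqref{eq:infsup} tends to zero. We suppress the sequence index. By \eqref{eq:pert},
\begin{equation}\label{eq:res}
\fg_0^\sharp(x,y)\to0\quad\text{for every sequence $y\in X_h$ with $\|y\|_\omega$ bounded.}
\end{equation}
Without cavities $\fg_0^\sharp=\fg_0$, so the statement about $\fg$ leads to \eqref{eq:res} as well. Property \eqref{eq:res} persists if we subtract from $x$ elements of $X_h$ that tend to zero in $\|\cdot\|_\omega$. We show in three steps that $\|x\|_\omega\to0$.

\emph{Step 1: the components $P$ and $\sd\bp$.} Use \eqref{eq:row} with $(\psi,c)=(\bar P,\sd\bar\bp)$. The sum vanishes, and \eqref{eq:coer} gives $\nabla P\to0$ and $\sd\bp\to0$. Next take $(\psi,c)=(0,\mathbf 1_0)$. The sum vanishes again, so $\fk(\mathbf 1_0,P)\to0$. Since $\fk(\mathbf 1_0,1)\ne0$, it follows that $P\to0$ in $H^1(\Omega)$. The choices $(0,\mathbf 1_j)$ now give
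\begin{equation}\label{eq:flux}
\ell_j(x)\to0,\qquad 1\le j\le\beta .
\end{equation}
So \eqref{eq:res} also holds for $\fg_0$.

For those terms of the sequence with $\|\nabla P\|_{\Omega_c}\ne0$, take $c=0$ and $\psi=\overline{P_c}/\|\nabla P\|_{\Omega_c}$, which is bounded by (A5). All terms of \eqref{eq:row} without $\sigma$ tend to zero. Hence $\omega^{-1}\|\nabla P\|_{\Omega_c}\to0$.

By (A2) there is $\bz\in\mathcal R_h$ with $\sd\bz=\sd\bp$ and $\|\bz\|_{\dv}\to0$. After subtracting $(0,P,\bz,0)$, we may assume $P=0$ and $\sd\bp=0$.

\emph{Step 2: the magnetic components.} For $y=(\bV,0,\ba,0)$ with $\sd\ba=0$, formulas \eqref{eq:e0} and \eqref{eq:rel} give
\[
\fg_0(x,y)=(\mu^{-1}\curl\bU,\curl\bV)+\fv(\sd\sm\bU,\sd\sm\bV)+\fc(\bp,\bV)+\fc(\ba,\bU)-\fv(\bp,\ba).
\]
Choose $(\bV,\ba)=(\bar\bU,-\bar\bp)$ and take real parts. The terms with $\fc$ cancel, and $\mu^{-1}$ is elliptic. Hence $\curl\bU\to0$ and $\bp\to0$.

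Now choose $\bV=0$. The definition of $\fc$ shows that $\langle\ba,\gamma_t\bU\rangle\to0$ for every bounded sequence of solenoidal $\ba\in\mathcal R_h$. By (A4) and (A3), there is $\phi\in\mathcal S_h$ of mean zero with $\bU-\nabla\phi\to0$ in $\bH(\curl,\Omega)$. We may therefore assume $x=(\nabla\phi,0,0,q)$, with $\phi$ bounded in $H^1(\Omega)$.

\emph{Step 3: the components $\nabla\phi$ and $q$.} The static potential of $x$ now has $\Pi=0$ and $\dv\bW=q$ in $\R^3$. Thus $\ell_j(x)=-\langle q,\mathbf 1_j\rangle$, and this tends to zero for $j\ge1$ by \eqref{eq:flux}. Taking $y=(0,1,0,0)$ in \eqref{eq:col} gives $\langle q,1\rangle\to0$. After subtracting a locally constant function, we may assume $q\in H_*^{-1/2}$. By (A2), $q=\sd\bz$ with $\bz\in\mathcal R_h$ bounded.

If $\Omega_c\ne\emptyset$, take $y=(0,\omega\overline{\phi_c},0,0)$, which is bounded in $\|\cdot\|_\omega$. By \eqref{eq:col},
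\[
\fg_0(x,y)=i(\sigma\nabla\phi,\nabla\bar\phi)+O(\omega).
\]
So $\|\nabla\phi\|_{\Omega_c}\to0$ and $\phi_c\to0$. After subtracting $\phi_c$ from $\phi$, we may assume $\nabla\phi=0$ in $\Omega_c$.

In either case, $y=(0,\bar\phi,\bar\bz,0)$ is now bounded in $\|\cdot\|_\omega$. Equations \eqref{eq:col} and \eqref{eq:coer} give $\nabla\phi\to0$ and $q\to0$. This contradicts $\|x\|_\omega=1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:E}]
Let $\psi\in\mathcal S_h$ and $c\in\sd\mathcal R_h$, and put $\phi=\psi-P_h$ and $s=\sd\bp_h-c$. Apply Galerkin orthogonality with $y=(\nabla\bar\phi,0,0,-\bar s)$. Since $s\in H_*^{-1/2}$, formulas \eqref{eq:pert} and \eqref{eq:row} give
\[
\bigl|\fs\bigl((\phi,s)+(P-\psi,c-\sd\bp),(\bar\phi,-\bar s)\bigr)\bigr|\le C\omega\|x-x_h\|\,\|y\| .
\]
For densities in $H_*^{-1/2}$, the form $\fk$ depends only on the gradient of its second argument. Hence \eqref{eq:coer} and the triangle inequality yield
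\[
\|\nabla(P-P_h)\|_\Omega\le C\bigl(\omega\|x-x_h\|+\|\epsilon_\omega\nabla(P-\psi)\|_\Omega+\|\sd\bp-c\|_{-1/2}\bigr).
\]
Divide by $\omega$ and use \eqref{eq:cea}.
\end{proof}

\subsection{Compactness at arbitrary frequency}\label{sec:comp}
By Lemma~\ref{lem:form}, we have $\fg\mathrel{\hat=}\fg_0-\mathfrak n$ with
\[
\mathfrak n(x,y)=\omega^2(\epsilon\bU,\bV)+\kappa^2\fv(\sm\bU,\sm\bV)+\kappa^2\fv(q,c).
\]
The form $\mathfrak n$ is not compact. However, it vanishes when $\bV=0$ and $c=0$, and these test functions suffice to control $\mathfrak n(x,\cdot)$. In this section $\fg_0$ and $\fs$ are formed with $\epsilon$.

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
We suppress the index $n$ and write $X_h$ for $X_n$. The fields $\mathsf Z\bU$ tend to zero weakly in $\bH^1(\Omega)$, hence strongly in $\bL^2(\Omega)$ and $\bL^2(\Gamma)$. By (A3), there is $\phi\in\mathcal S_h$ of mean zero with $\bU-\nabla\phi\to0$ in $\bL^2(\Omega)$. Then $\phi\rightharpoonup0$ in $H^1(\Omega)$. Since $\bU-\mathsf Z\bU-\nabla\phi$ is a gradient,
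\[
\bU=\mathsf Z\bU+\nabla\phi+o(1)\quad\text{in }\bH(\curl,\Omega).
\]
The numbers $\langle q,\mathbf 1_j\rangle$ tend to zero, so we may assume $q\in H_*^{-1/2}$. By (A2), $q=\sd\bz$ with $\bz\in\mathcal R_h$ and $\|\bz\|_{-1/2}\to0$.

Take the bounded sequence $y=(0,\bar\phi,\bar\bz,0)\in X_h$. Then $\mathfrak n(x,y)=0$, and compact terms tend to zero because $x\rightharpoonup0$. Therefore $\fg_0(x,y)\to0$. By \eqref{eq:e0} and \eqref{eq:col},
\begin{align*}
\fg_0(x,y)&=\fs\bigl((\phi,q),(\bar\phi,-\bar q)\bigr)+(\epsilon\mathsf Z\bU,\nabla\bar\phi)-(\chi P,\bar\phi)+\fv(\sm\mathsf Z\bU,\sm\nabla\bar\phi)\\
&\quad-\ft(\bp-P\bn,\bar\bz-\bar\phi\bn)+\fc(\bar\bz,\mathsf Z\bU)+o(1).
\end{align*}
The second through fifth terms tend to zero. Indeed, $\mathsf Z\bU$ and $\phi$ tend to zero in $L^2(\Omega)$ and $L^2(\Gamma)$, and $\|\bz\|_{-1/2}\to0$. For the sixth term, the definition of $\fc$ gives
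\[
|\fc(\bar\bz,\mathsf Z\bU)|\le C\bigl(\|\bz\|_{-1/2}\|\mathsf Z\bU\|_{\bH^1(\Omega)}+\|q\|_{-1/2}\|\mathsf Z\bU\|_\Omega\bigr)\to0 .
\]
Now \eqref{eq:coer} gives $\nabla\phi\to0$ and $q\to0$. Hence $\|\bU\|_\Omega\to0$ and $\|\sm\bU\|_{-1/2}\to0$, so $\mathfrak n(x,\cdot)\to0$ in $X'$. It follows that $\|\fg_0^\sharp(x,\cdot)\|_{X_h'}\to0$. Proposition~\ref{prop:low}, with $\Omega_c=\emptyset$ and $\omega=0$, yields $x\to0$.
\end{proof}

\section{Conclusion}

T-coercivity of the symmetric Hodge--Helmholtz coupling is decided by two scalar operators, whatever the topology and frequency. Besides physical Maxwell modes, the coupling has two sources of non-uniqueness: interior Dirichlet eigenfunctions and gauge modes. Both can be removed without new unknowns. For elliptic coefficients, the resulting Galerkin method is uniformly quasi-optimal on every compact frequency range on which Maxwell's equations have unique solutions.

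We have not tracked the growth of the constants as $\omega_{\max}\to\infty$. For sign-changing coefficients, our results concern the continuous problem only.

\end{document}
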